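# A Distribution-Free Berry–Esseen Theory for $f$-Divergences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limit theorems for plug-in estimates of $f$-divergences are usually derived by expanding the divergence around the population, which requires conditions on the tails, the dimension, and the amount of smoothing. We show that for the one-sample Kullback–Leibler (KL) divergence and the two-sample Jensen–Shannon (JS) divergence, normal approximation needs none of them. For every population and smoothing channel, the Kolmogorov distance to normality is at most an absolute constant times the sum of two terms: the inverse standard deviation of $n$ times the estimate, and the truncated Lyapunov ratio of its linear part. When this standard deviation diverges, we identify the limit laws and give a necessary and sufficient condition for normality. We also determine exactly which smooth $f$ admit such a bound for the nonlinear part, and treat other $f$ under a curvature condition. Applications include Gaussian-smoothed divergences with heavy tails or vanishing bandwidth, entropy estimation on arbitrary countable alphabets, and a central limit theorem for soft covering. The main tool is a second-order Poincaré inequality that has no gradient factor.

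## I. Introduction

Inference for an $f$-divergence requires the sampling distribution of an estimator. A basic estimator passes the empirical measure $\hat\mu_n$ through a channel $K$ and evaluates the divergence at the output:
$$T=n\,\mathsf D_f(\hat\mu_nK\,\|\,Q)\qquad\text{or}\qquad T=n\,\mathsf D_f(\hat\mu_nK\,\|\,\hat\nu_nK).\tag{1}$$
This form includes Gaussian-smoothed divergences, multinomial likelihood ratio statistics, and the relative entropy between the output of a random codebook and its target.

Sreekumar, Goldfeld, and Kato [1] developed a limit theory based on the functional delta method. For Gaussian smoothing they obtained weighted $\chi^2$ limits under the null and normal limits under the alternative. The dimension and bandwidth are fixed in these results. For KL divergence they require finite $\chi^2$ mutual information in the one-sample case and compact supports in the two-sample case. Berry–Esseen bounds are posed in [1] as an open problem.

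Such restrictions are natural for an expansion around the population. With heavy tails, small bandwidth, or large dimension, the estimated density has a large relative error on a region that can dominate the fluctuations.

We do not expand the divergence. Write $T-\mathbb ET=\sum_i g(Z_i)+R$, where $Z_i$ is the $i$-th observation and the sum is the Hájek projection. Let $s$ and $r$ be the standard deviations of $T$ and $R$, and let $\kappa$ denote the Kolmogorov distance of a standardized variable from $N(0,1)$. For one-sample KL divergence and two-sample JS divergence, we prove
$$\kappa(T)\le C\left(\frac1s+n\,\mathbb E\Big[\frac{g^2}{s^2}\wedge\frac{|g|^3}{s^3}\Big]\right),\qquad \kappa(R)\le\frac Cr ,\tag{2}$$
where $C$ is an absolute constant. The only assumption is $s<\infty$. The populations and the channel may change with $n$, so (2) covers the null, the alternative, and all intermediate cases.

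The proof has two parts. The first is a general normal approximation bound, governed by an operator norm of second differences that is tested only against adapted sequences. The second shows that this norm is bounded by a constant for the statistics above, whatever the channel.

### A. Related Work

Rates for the mean of Gaussian-smoothed KL divergence appear in [2], [3]. Normal approximation of sparse multinomial statistics goes back to [4], [5] and relies on the independence of Poissonized cell counts, which overlapping kernels do not have. Limit theorems for plug-in entropy are given in [6], [7], and Berry–Esseen bounds in [8], under conditions that make the linear term dominate. Kernel estimators with vanishing bandwidth are treated in [9], [10] under regularity conditions. The $L^1$ theorem of [11] holds for every density and is close in spirit to our aims.

Berry–Esseen bounds for nonlinear statistics, such as [12], count the whole of $R$ as an error. Second-order Poincaré inequalities and related bounds [13]–[15] allow a dominant nonlinear part, but their error terms involve the size of the gradient. Maurer and Pontil [16] control interactions through $n$ times the largest mixed difference, which can be of order $n$ for (1).

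Our use of Stein's method draws on three earlier ideas. They are the martingale form of the Stein identity, used on Poisson space by Trauthwein [17], the monotonicity argument of Shao and Zhang [18], and the induction of Bolthausen [19]. To our knowledge, the adapted norm and its distribution-free bound are new.

### B. Organization

Section II gives background and Section III the general inequality. Section IV states the main theorems. Section V treats Gaussian smoothing, and Section VI entropy estimation and soft covering. Proofs are in Section VII, and Section VIII concludes.

## II. Background and Preliminaries

### A. Notation

Let $N\sim N(0,1)$, with distribution function $\Phi$. For $F$ with finite positive variance, set
$$\kappa(F)=\sup_z\big|\mathbb P\big(F-\mathbb EF\le z\,\mathrm{sd}(F)\big)-\Phi(z)\big|.$$
Let $\theta(x)=x^2\wedge|x|^3$, and note that $\theta(x+y)\le8(\theta(x)+\theta(y))$. We write $\gamma_\sigma=N(0,\sigma^2I_d)$, with density $\varphi_\sigma$. Logarithms are natural and $0/0=0$. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, are absolute unless stated otherwise.

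### B. $f$-Divergences

Throughout, $f\in C^2(0,\infty)$ is convex with $f(1)=0$. Let $\phi(a,b)=bf(a/b)$, extended to $[0,\infty)^2$ by lower semicontinuity. For distributions with densities $p,q$ with respect to a $\sigma$-finite measure $\rho$, define $\mathsf D_f(P\|Q)=\int\phi(p,q)\,d\rho$.

A channel $K$ on an input space $\mathcal X$ is a jointly measurable family of probability densities $k(x,\cdot)$ with respect to $\rho$. The output law $\mu K$ has density $p_\mu=\int k(x,\cdot)\,d\mu(x)$.

In the *one-sample* case of (1), the observations $Z_i=X_i\sim\mu$ are i.i.d. and $Q$ has density $q$. In the *two-sample* case, $Z_i=(X_i,Y_i)$ are i.i.d. with marginals $\mu,\nu$ and arbitrary dependence within a pair. We always assume $n\ge2$ and $\mathbb ET^2<\infty$.

### C. Hájek projection

For a square-integrable function $T$ of independent variables $Z_1,\dots,Z_n$, put
$$g_i(Z_i)=\mathbb E[T|Z_i]-\mathbb ET,\qquad G=\sum_ig_i(Z_i),\qquad R=T-\mathbb ET-G.$$
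Let $s=\mathrm{sd}(T)$ and $r=\mathrm{sd}(R)$. The remainder $R$ is the projection of $T$ onto the orthogonal complement of the additive functions. For (1), all $g_i$ equal one function $g$.

## III. Normal Approximation Framework

Let $Z_1,\dots,Z_n$ be independent, not necessarily identically distributed, and let $Z_1',\dots,Z_n'$ be an independent copy. Let $\tau_i$ exchange $Z_i$ and $Z_i'$, and set $\Delta_iF=F-\tau_iF$ and $\mathcal G_i=\sigma(Z_l,Z_l':l\le i)$. A sequence $u=(u_i)$ is *adapted* if each $u_i$ is $\mathcal G_i$-measurable. We write $\|u\|^2=\sum_i\mathbb Eu_i^2$.

**Definition 1 (Bounded interactions).** A function $T(Z_1,\dots,Z_n)$ has *interactions bounded by $L$* if the following hold, and continue to hold when any set of arguments is frozen at almost any values:

- **(I1)** $|\Delta_i\Delta_jT|\le L$ for $i\ne j$.
- **(I2)** $\mathbb E\big[\sum_{i\in I}(\Delta_i\Delta_jT)^2\,\big|\,(Z_l,Z'_l)_{l\notin I}\big]\le L^2$ for every index set $I$ and $j\notin I$.
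- **(I3)** $\mathbb E\sum_{i<j}u_iv_j|\Delta_i\Delta_jT|\le L\|u\|\|v\|$ for all nonnegative adapted $u,v$.

Adding an additive function to $T$ does not affect these conditions. The bound $L$ is subadditive in $T$.

**Proposition 1 (Adapted second-order Poincaré inequality).** *If $T\in L^2$ has interactions bounded by $L$, then*
$$\kappa(T)\le C\Big(\frac Ls+\sum_i\mathbb E\,\theta\big(g_i(Z_i)/s\big)\Big).$$

For $L=0$ this is the Berry–Esseen theorem in its truncated form [20]. No comparison between $s^2$ and the Efron–Stein sum $\sum_i\mathbb E(\Delta_iT)^2$ is needed.

## IV. Limit Distribution for $f$-Divergences

Define the curvature of $f$ by
$$\omega(t)=tf''(t)\ \ \text{(one-sample)},\qquad \omega(t)=t(1+t)f''(t)\ \ \text{(two-sample)}.$$

**Assumption 1.** There is a measurable $\Omega\ge0$ with $L:=\sup_x\int\Omega(w)k(x,w)\,d\rho(w)<\infty$ such that $\omega(t)\le\Omega(w)$ for every $t\in(0,\infty)$ of the form $p_\pi(w)/q(w)$ (one-sample) or $p_\pi(w)/p_{\pi'}(w)$ (two-sample). Here $\pi,\pi'$ range over finitely supported distributions on $\mathcal X$.

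If $\omega$ is bounded, Assumption 1 holds with $L=\sup\omega$ for every channel and all populations. This gives:

- $L=1$ for one-sample KL divergence, where $f(t)=t\log t$;
- $L=1$ for two-sample JS divergence, where $f(t)=t\log t-(1+t)\log\frac{1+t}2$;
- $L=2$ for two-sample Le Cam divergence, where $f(t)=(t-1)^2/(t+1)$.

**Proposition 2.** *Under Assumption 1, the statistic $T$ in (1) has interactions bounded by $CL$.*

Applying Proposition 1 to $T$ and to $R$ yields the main result.

**Theorem 1 (Berry–Esseen bound).** *Under Assumption 1, in both the one- and two-sample cases,*
$$\kappa(T)\le C\Big(\frac Ls+n\,\mathbb E\,\theta(g/s)\Big),\qquad\kappa(R)\le\frac{CL}r .$$

In particular, for every $b>0$,
$$\kappa(T)\lesssim\frac{L+b}s+\frac n{s^2}\,\mathbb E\big[g^2\mathbf 1_{\{|g|>b\}}\big].\tag{3}$$

In the next result, $f$, the channel, and the populations may all depend on $n$.

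**Theorem 2 (Limit laws).** *Suppose that Assumption 1 holds and $s/L\to\infty$ as $n\to\infty$. Then, for every $t\in\mathbb R$,*
$$\mathbb Ee^{it(T-\mathbb ET)/s}-e^{-t^2r^2/(2s^2)}\,\mathbb Ee^{itG/s}\to0.\tag{4}$$
*Every subsequential limit of $(T-\mathbb ET)/s$ is therefore infinitely divisible. Moreover, $(T-\mathbb ET)/s$ converges in distribution to $N$ if and only if*
$$ns^{-2}\,\mathbb E\big[g^2\mathbf 1_{\{|g|>\epsilon s\}}\big]\to0\quad\text{for all }\epsilon>0.$$

Thus $T$ behaves as an i.i.d. sum plus an independent Gaussian once its variance diverges. The next theorem shows that bounded curvature is exactly what a distribution-free bound on $\kappa(R)$ requires.

**Theorem 3 (Sharpness).** *Let $c(f)$ be the supremum of $r\,\kappa(R)$ over all sample sizes, finite channels, and populations. In both the one- and two-sample cases,*
$$c(f)\asymp\sup_{t>0}\omega(t).$$

KL and JS divergence are therefore the extremal members of the one- and two-sample classes. No distribution-free bound $\kappa(R)\lesssim1/r$ holds for $\chi^2$ divergence, squared Hellinger distance $\mathsf H^2$, or two-sample KL divergence.

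**Remark 1 (A different limit for $\mathsf H^2$).** Let $X=*$ with probability $1/n$, and otherwise let $X$ be uniform on $\{1,\dots,n^4\}$. Let $K$ fix each integer and send $*$ to the uniform law $Q=\mu K$. If $J$ counts the stars in the sample, then $n\mathsf H^2(\hat\mu_nK,Q)=2n-2\sqrt{nJ}+O(n^{-1/2})$. The variance diverges, and the standardized limit is an affine image of the square root of a Poisson variable. That square root is not infinitely divisible: it has atoms at $0,1,\sqrt2$ but none at $1+\sqrt2$.

Two lemmas make Theorem 1 explicit in examples.

**Lemma 1 (Linear part).** *For one-sample KL divergence, let $\iota(x)=\mathsf D_{\mathsf{KL}}(\delta_xK\|Q)$. Then $T\in L^2$ if and only if $\iota\in L^2(\mu)$, and*
$$|g(x)-\iota(x)+\mathbb E\iota(X_1)|\le\log(en).$$

**Lemma 2 (Variance lower bound).** *Suppose that $\ell=\sup_t tf''(t)<\infty$ and, in the two-sample case, that the samples are independent. Let $S=\sum_{l\ge3}k(X_l,\cdot)$. Let $S'=nq$ in the one-sample case and $S'=\sum_lk(Y_l,\cdot)$ in the two-sample case. Define*
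$$h(x,x')=\mathbb E\int\!\int_0^{k(x,w)}\!\!\int_0^{k(x',w)}\partial_1^2\phi\big(S(w)+u+v,S'(w)\big)\,dv\,du\,d\rho(w),$$
*with the integrand taken as zero where $S'=0$. Then*
$$r^2\ge\tfrac14n^2\,\mathbb Eh(X_1,X_2)^2-32\ell^2.$$
*For one-sample KL divergence, $\mu^{\otimes2}$-almost everywhere,*
$$h(x,x')\ge\int\frac{k(x,w)k(x',w)}{np_\mu(w)+k(x,w)+k(x',w)}\,d\rho(w).\tag{5}$$

## V. Limit Distribution Theory for Gaussian-Smoothed $f$-Divergences

Here $\mu K=\mu*\gamma_\sigma$ on $\mathbb R^d$. Constants may depend on $d$, $f$, and the populations. They do not depend on $n$, nor on $\sigma$ unless it is fixed.

**Proposition 3 (One-sample null).** *Suppose that $\mathbb E\|X_1\|^a<\infty$ for some $a>0$, and let $T=n\mathsf D_{\mathsf{KL}}(\hat\mu_n*\gamma_\sigma\|\mu*\gamma_\sigma)$. The following hold:*

*(i) For every $\sigma>0$, $\ \kappa(T)\lesssim s^{-1}\log(n+n/\sigma)$.*

*(ii) (Heavy tails) If $\sigma$ is fixed and $\mu$ has a density $\asymp(1+\|x\|)^{-d-\alpha}$ with $\alpha>0$, then*
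$$\kappa(T)\lesssim n^{-\frac d{2(d+\alpha)}}\log n.$$

*(iii) (Vanishing bandwidth) If $\mu$ has a bounded density, then for all $\sigma\le1$,*
$$\kappa(T)\lesssim\big(\sigma^{d/2}+n^{-1}\sigma^{-d/2}\big)\log n.$$

Part (ii) includes the Cauchy and Student laws. Their $\chi^2$ mutual information is infinite, so [1, Proposition 2] gives only $\mathbb ET\to\infty$. Part (iii) needs neither smoothness nor a lower bound on the density. It also extends to bandwidths with $n\sigma^d\to0$, where the density estimate is inconsistent.

**Proposition 4 (Two-sample).** *The following hold:*

*(i) (Alternative) Fix $\sigma$, let $\mu,\nu$ have compact supports, and let $\mathsf D_f$ be KL divergence, $\chi^2$ divergence, or $\mathsf H^2$. Put $D=\mathsf D_f(\mu*\gamma_\sigma\|\nu*\gamma_\sigma)$. Suppose that*
$$\int\big[\partial_1\phi(p_\mu,p_\nu)(w)\,\varphi_\sigma(w-X_1)+\partial_2\phi(p_\mu,p_\nu)(w)\,\varphi_\sigma(w-Y_1)\big]\,dw$$
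*has variance $v^2>0$. Then*
$$\sup_z\big|\mathbb P\big(\sqrt n\,(T/n-D)\le vz\big)-\Phi(z)\big|\lesssim n^{-1/2}.$$

*(ii) (Null and alternative, vanishing bandwidth) Let $\mu,\nu$ have densities on $[0,1]^d$ that are bounded above and away from zero, and let the samples be independent. For KL divergence and $\mathsf H^2$, there is $C_1$ such that $\kappa(T)\lesssim\sigma^{d/2}$ whenever*
$$C_1n^{-1}(\log n)^{1+d/2}\le\sigma^d\le1.$$

Part (i) gives the Berry–Esseen rate for the corresponding normal limits in [1].

## VI. Application to Entropy Estimation and Soft Covering

**Proposition 5 (Plug-in entropy).** *Let $\hat H$ be the Shannon entropy of $\hat\mu_n$ on a countable alphabet, or the differential entropy of $\hat\mu_n*\gamma_\sigma$ on $\mathbb R^d$. With an absolute constant $C$, for all $\mu,n,d,\sigma$,*
$$\kappa(\hat H)\le\frac{C\log(en)}{n\,\mathrm{sd}(\hat H)}.$$
*The bound also holds, with $C$ replaced by $C\sum_l|c_l|$, for a finite combination $\sum_lc_l\hat H_l$ of such entropies computed from functions of the same observations.*

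This includes plug-in mutual information and conditional mutual information, with or without independence. The logarithm is necessary: for $\mu=\mathrm{Ber}(1/n)$, the variable $n\hat H/\log n$ converges, together with its variance, to a Poisson law.

For soft covering, fix a channel $K$ and an input law $P$ with mutual information $I>0$ and $\sup_x\mathsf D_{\mathsf{KL}}(\delta_xK\|PK)<\infty$. Finite channels with fully supported inputs and Gaussian channels with bounded inputs satisfy the last condition. Draw $n=\lceil e^{d\mathsf R}\rceil$ independent codewords from $P^{\otimes d}$, with empirical measure $\hat\mu_n$.

**Proposition 6 (Soft covering).** *For every rate $\mathsf R>I$ there are $c,C>0$, depending on $K,P,\mathsf R$, such that*
$$\kappa\Big(\mathsf D_{\mathsf{KL}}\big(\hat\mu_nK^{\otimes d}\,\big\|\,(PK)^{\otimes d}\big)\Big)\le Ce^{-cd}.$$

For finite channels, the exponent of the mean of this divergence is known [21], as are high-probability covering bounds [22].

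## VII. Proofs

### A. Proof of Proposition 1

Assume $\mathbb ET=0$ and $s=1$. Put $\beta_j=\mathbb E\theta(g_j)$, $\beta=\sum_j\beta_j$, and $\epsilon=L+\beta$. We prove $\kappa(T)\le C_0\epsilon$ by induction on $n$. No other constant below depends on $C_0\ge1$.

Since $x^2\le t^2+\theta(x)/t$ for $0<t\le1$, we have
$$\mathbb Eg_j^2\le2\beta_j^{2/3}.\tag{6}$$
Taking $C_0\ge1/\epsilon_0$, we may assume that $\epsilon\le\epsilon_0$ for a small absolute constant $\epsilon_0$. By (6), this also settles $n=1$.

**Step 1: Stein identity.** Write $\mathbb E_i=\mathbb E[\cdot|\mathcal G_i]$, $M_i=\mathbb E_iT-\mathbb E_{i-1}T$, and
$$m_i=\mathbb E_i\Delta_iT=M_i-\tau_iM_i.$$
Then $\|m\|^2=2$, $\tau_im_i=-m_i$, and $\mathbb E[m_i|Z_1,\dots,Z_n]=M_i$. Hence, for bounded $\psi$,
$$\mathbb E[T\psi(T)]=\tfrac12\sum_i\mathbb E\big[m_i\big(\psi(T)-\psi(\tau_iT)\big)\big].$$

Let $\psi$ be the bounded solution of $\psi'(x)=x\psi(x)+\mathbf 1_{\{x\le z\}}-\Phi(z)$. The function $x\psi(x)$ is nondecreasing and bounded by one in absolute value [23, Lemma 2.3]. Put
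$$H_1=\psi',\qquad H_2(x)=x\psi(x)-\mathbf 1_{\{x\le z\}}.$$
Both have supremum norm and total variation at most $3$. Also, $H_2$ is nondecreasing and $|H_1(x)-H_1(y)|\le|H_2(x)-H_2(y)|$. It follows that
$$|\psi(x)-\psi(y)-(x-y)H_1(x)|\le(x-y)\big(H_2(x)-H_2(y)\big).$$

Let $\Gamma_1=\sum_im_i\Delta_iT$ and $\Gamma_2=\sum_i|m_i|\Delta_iT$, which have means $2$ and $0$. By symmetry under $\tau_i$,
$$\tfrac12\sum_i\mathbb E\big[|m_i|\,\Delta_iT\,\big(H_2(T)-H_2(\tau_iT)\big)\big]=\mathbb E[H_2(T)\Gamma_2].$$
Combining these displays gives
$$|\mathbb P(T\le z)-\Phi(z)|\le\tfrac12|\mathrm{Cov}(H_1(T),\Gamma_1)|+|\mathrm{Cov}(H_2(T),\Gamma_2)|.\tag{7}$$

**Step 2: Reduction to an independent sum.** Write either sum as $\Gamma=\sum_ib_i\Delta_iT$, with $b_i=m_i$ or $b_i=|m_i|$. Let $\chi(x)=x^2$ or $\chi(x)=x|x|$, respectively, so that
$$|\chi(x)-\chi(y)|\le(|x|+|y|)|x-y|.$$
Set $\gamma_j=g_j(Z_j)-g_j(Z_j')$. We claim that
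$$\mathrm{sd}\Big(\Gamma-\sum_j\chi(\gamma_j)\Big)\lesssim L.\tag{8}$$

If $F$ does not depend on $Z_j'$, then $(\mathbb E_j-\mathbb E_{j-1})F=\mathbb E[\Delta_jF|\mathcal G_{j-1},Z_j]$. Since $\mathbb E_i[b_i\Delta_iT]=\chi(m_i)$, the $j$-th martingale difference of the variable in (8) is
$$\xi_j+\zeta_j+(\mathbb E_j-\mathbb E_{j-1})\big(\chi(m_j)-\chi(\gamma_j)\big),$$
where
$$\xi_j=\mathbb E\Big[\sum_{i<j}b_i\Delta_j\Delta_iT\,\Big|\,\mathcal G_{j-1},Z_j\Big],\qquad\zeta_j=\mathbb E\Big[\sum_{i>j}\Delta_j\chi(m_i)\,\Big|\,\mathcal G_{j-1},Z_j\Big].$$

The sequences $\xi$ and $\zeta$ are adapted, and square integrable by (I1). They can therefore serve as test sequences in (I3). First,
$$\|\xi\|^2=\mathbb E\sum_{i<j}b_i\xi_j\Delta_i\Delta_jT\le L\|m\|\|\xi\|.$$
Next, $\Delta_jm_i=\mathbb E_i\Delta_j\Delta_iT$ for $j<i$. Using symmetry under $\tau_j$,
$$\begin{aligned}\|\zeta\|^2&\le\mathbb E\sum_{j<i}|\zeta_j|\big(|m_i|+|\tau_jm_i|\big)|\Delta_jm_i|\\&\le\mathbb E\sum_{j<i}\big(|\zeta_j|+|\tau_j\zeta_j|\big)|m_i|\,|\Delta_j\Delta_iT|\le2L\|\zeta\|\|m\|.\end{aligned}$$
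Thus $\|\xi\|+\|\zeta\|\lesssim L$.

For the last term, fix $j$ and put $e_j=m_j-\gamma_j$. Then $e_j=\sum_{l<j}d_l$, where
$$d_l=\mathbb E[\Delta_l\Delta_jT|\mathcal G_{l-1},Z_l,Z_j,Z_j']$$
are martingale differences for $\mathcal H_l=\sigma(\mathcal G_l,Z_j,Z_j')$. By (I1) and (I2),
$$|d_l|\le L,\qquad\mathbb E\Big[\sum_{l<i<j}d_i^2\,\Big|\,\mathcal H_l\Big]\le L^2.$$
In particular, $\mathbb E[e_j^2|Z_j,Z_j']\le L^2$. Burkholder's inequality gives
$$\mathbb Ee_j^4\lesssim\mathbb E\Big(\sum_ld_l^2\Big)^2=\sum_l\mathbb Ed_l^4+2\sum_{l<i<j}\mathbb Ed_l^2d_i^2\le3L^2\,\mathbb Ee_j^2.$$
Since $\mathbb Em_j^2=\mathbb E\gamma_j^2+\mathbb Ee_j^2$, we obtain
$$\mathbb E\big(\chi(m_j)-\chi(\gamma_j)\big)^2\le8\,\mathbb E\gamma_j^2e_j^2+2\,\mathbb Ee_j^4\lesssim L^2\,\mathbb Em_j^2.$$
Summing over $j$ proves (8).

**Step 3: Freezing one variable.** Fix $j$, and let $T_x$ be $T$ with $Z_j$ frozen at $x$. The Efron–Stein inequality and (I2) give, for almost all $x,x'$,
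$$\mathrm{Var}(T_x-T_{x'})\le L^2.\tag{9}$$
The mean of $T_x$ is $g_j(x)$. Its standard deviation $s_x$ satisfies $|s_x-s_{x'}|\le L$ and $\mathbb Es_{Z_j}^2=1-\mathbb Eg_j^2$. Hence
$$|s_x-1|\le L+2\beta_j^{2/3}\le1/2.$$

Let $g_i^x$ be the Hájek components of $T_x$. Averaging (9) over $x'$ and projecting shows that $\sum_{i\ne j}\mathbb E(g_i^x-g_i)^2\le L^2$. Therefore $\sum_{i\ne j}\mathbb E\theta(g_i^x/s_x)\lesssim\beta+L^2$, and the induction hypothesis gives $\kappa(T_x)\lesssim C_0\epsilon$. Consequently,
$$\sup_z|\mathbb P(T_x\le z)-\Phi(z)|\lesssim C_0\epsilon+\big(1\wedge|g_j(x)|\big)+\beta_j^{2/3}.$$
Integration by parts and (6) now yield, for $H\in\{H_1,H_2\}$,
$$\big|\mathbb E[H(T)|Z_j]-\mathbb EH(T)\big|\lesssim C_0\epsilon+\big(1\wedge|g_j(Z_j)|\big)+\beta_j^{1/3}.\tag{10}$$

**Step 4: Closing the induction.** Let $0<t\le1$. The independent sum $\sum_j\chi(\gamma_j)\mathbf 1_{\{|\gamma_j|\le t\}}$ has variance at most $2t^2$. For $a_j=\chi(\gamma_j)\mathbf 1_{\{|\gamma_j|>t\}}$, we have $\mathbb E|a_j|\le16\beta_j/t$. By (6),
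$$\mathbb E\Big[\gamma_j^2\Big(\big(1\wedge|g_j(Z_j)|\big)+\beta_j^{1/3}\Big)\Big]\lesssim\beta_j.$$
Thus (10) implies $|\mathrm{Cov}(H(T),a_j)|\lesssim C_0\epsilon\beta_j/t+\beta_j$. Together with (7) and (8), this gives
$$\kappa(T)\le C_2\big(\epsilon+t+C_0\epsilon^2/t\big)$$
for an absolute constant $C_2$. Take $t=2C_2\epsilon$, which is at most one if $\epsilon_0$ is small. The right-hand side is then at most $C_0\epsilon$ provided $C_0\ge2C_2(1+2C_2)$. ∎

### B. Proof of Proposition 2

The following lemma is the source of the uniformity over channels.

**Lemma 3.** *Let $a_l,a_l'$, for $l$ in a finite set $I$, be independent and nonnegative, with $a_l$ and $a_l'$ equal in law. Let $A_l=a_l\vee a_l'$, and let $S_I^*$ be the sum of the $a_l$ with the two largest omitted. Then*
$$V_I:=\sum_{l\in I}\frac{A_l}{A_l+S_I^*}\qquad\text{satisfies}\qquad\mathbb EV_I^3\le C.$$

*Proof.* Condition on the unordered pairs $\{a_l,a_l'\}$. Relabel so that $A_1\ge A_2\ge\cdots$, and append zeros. There are independent fair bits $\varepsilon_l$ with $a_l\ge\varepsilon_lA_l$. Let $J$ be the least nonnegative integer such that
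$$\varepsilon_1+\dots+\varepsilon_m-2\ge(m-J)/4\quad\text{for all }m\ge1.$$
For integers $x\ge8$, Hoeffding's inequality gives
$$\mathbb P(J>x)\le\sum_{m\ge1}e^{-m/8-(x-8)/4}\lesssim e^{-x/4}.$$
After the first two ones are replaced by zeros, the $m$-th partial sum of the bits is at least $(m-J)_+/4$. Summation by parts gives $S_I^*\ge\frac14\sum_{l>J}A_l$. Hence $V_I\le J+4$. ∎

The argument below uses only the independence of the $Z_i$, so it also applies after freezing any of them.

**Mixed differences.** Fix an output point $w$. Let $a_i^1=k(X_i,w)$ and, in the two-sample case, $a_i^2=k(Y_i,w)$. Superscripts $\alpha,\beta$ range over $\{1\}$ or $\{1,2\}$ accordingly. Put
$$A_i^\alpha=a_i^\alpha\vee\tau_ia_i^\alpha,\qquad S_{ij}^\alpha=\sum_{l\ne i,j}a_l^\alpha,\qquad p_{ij}^\alpha=\frac{A_i^\alpha}{A_i^\alpha+S_{ij}^\alpha}.$$
Note that $\int\Omega A_i^\alpha\,d\rho\le2L$. Let $V_I^\alpha$ be the variable of Lemma 3 formed from $(a_l^\alpha,\tau_la_l^\alpha)_{l\in I}$.

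By homogeneity, $T=\int T_w\,d\rho(w)$, where $T_w=\phi(\sum_la_l^1,nq)$ or $T_w=\phi(\sum_la_l^1,\sum_la_l^2)$. With $t=y_1/y_2$,
$$\partial_1^2\phi(y)=\frac{tf''(t)}{y_1},\qquad\partial_2^2\phi(y)=\frac{t^2f''(t)}{y_2},\qquad\partial_1\partial_2\phi(y)=-\frac{t^{3/2}f''(t)}{\sqrt{y_1y_2}}.$$
Interpolate linearly between $a_i$ and $\tau_ia_i$, and between $a_j$ and $\tau_ja_j$. On the resulting square of parameters, Assumption 1 gives
$$|\partial_\alpha\partial_\beta\phi(y)|\le\Omega(w)/\sqrt{y_\alpha y_\beta}.$$

If one argument of $\phi$ vanishes identically on the square, then $\phi$ is linear there and the mixed difference is zero. Otherwise both arguments are positive in the interior, and the mixed difference is the integral of the mixed derivative. Passing to the corners is valid because a closed convex function is continuous along segments in its domain.

In each term of the mixed derivative, drop the contribution of $j$ from $y_\alpha$ and that of $i$ from $y_\beta$. Then use
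$$\int_0^1\frac{|a-a'|\,du}{\sqrt{S+ua+(1-u)a'}}=2\big|\sqrt{S+a}-\sqrt{S+a'}\big|\le\frac{2(a\vee a')}{\sqrt{S+(a\vee a')}}.$$
We obtain
$$|\Delta_i\Delta_jT_w|\le4\,\Omega(w)\sum_{\alpha,\beta}\big(A_i^\alpha p_{ij}^\alpha A_j^\beta p_{ji}^\beta\big)^{1/2}.\tag{11}$$

**Conditions (I1) and (I2).** By (11) and the Cauchy–Schwarz inequality,
$$(\Delta_i\Delta_jT)^2\lesssim L\sum_{\alpha,\beta}\int\Omega A_j^\beta p_{ij}^\alpha\,d\rho.$$
Since $p_{ij}^\alpha\le1$, (I1) follows. For $j\notin I$ we have $\sum_{i\in I}p_{ij}^\alpha\le V_I^\alpha$, and $V_I^\alpha$ is independent of the variables outside $I$. Lemma 3 gives (I2).

**Condition (I3).** Fix $w,\alpha,\beta$. For $i\le j$, define the weights $W_{ij}=1+\sum_{i\le l<j}p_{lj}^\alpha$. They satisfy the pointwise bound
$$\sum_{i<j}\frac{p_{ij}^\alpha}{W_{ij}^2}\le\sum_{i<j}\Big(\frac1{W_{i+1,j}}-\frac1{W_{ij}}\Big)\le1\qquad\text{for each }j.$$
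For fixed $i$ and $I=\{i+1,\dots,n\}$, we also have $W_{ij}\le2+V_I^\alpha$ and $\sum_{j>i}p_{ji}^\beta\le V_I^\beta$. These upper bounds are independent of $\mathcal G_i$. By Lemma 3 and Hölder's inequality,
$$\mathbb E\Big[\sum_{j>i}p_{ji}^\beta W_{ij}^2\,\Big|\,\mathcal G_i\Big]\le C.$$
Since $u_i^2A_i^\alpha$ is $\mathcal G_i$-measurable, the Cauchy–Schwarz inequality gives
$$\begin{aligned}\mathbb E\sum_{i<j}u_iv_j\big(A_i^\alpha p_{ij}^\alpha A_j^\beta p_{ji}^\beta\big)^{1/2}&\le\Big(\mathbb E\sum_{i<j}u_i^2A_i^\alpha p_{ji}^\beta W_{ij}^2\Big)^{1/2}\Big(\mathbb E\sum_{i<j}v_j^2A_j^\beta\frac{p_{ij}^\alpha}{W_{ij}^2}\Big)^{1/2}\\&\lesssim\Big(\mathbb E\sum_iu_i^2A_i^\alpha\Big)^{1/2}\Big(\mathbb E\sum_jv_j^2A_j^\beta\Big)^{1/2}.\end{aligned}$$
Integrate against $\Omega\,d\rho$ and apply the Cauchy–Schwarz inequality once more. The result is at most $CL\|u\|\|v\|$, which with (11) proves (I3). ∎

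### C. Proofs for Section IV

**Proof of Theorem 2.** Normalize so that $\mathbb ET=0$ and $s=1$. The interaction bound, again denoted by $L$, then tends to zero. Choose $\eta\to0$ so slowly that
$$\eta^{-2}\big(Le^{2/\eta^2}+n^{-1/2}\big)\to0.$$
Let $A=\{|g|>\eta\}$ and $p=\mathbb P(Z_1\in A)$. Then $np\le\eta^{-2}$, and $p\le1/2$ for large $n$. Split $G=G_0+G_1$, where $G_0$ and $G_1$ are the centered sums of $g\mathbf 1_{A^c}$ and $g\mathbf 1_A$.

Form $\tilde Z$ by replacing each $Z_i\in A$ with an independent draw from the law of $Z_1$ conditioned on $A^c$. Then $\tilde Z$ is independent of $G_1$, and
$$\mathbb E|G_0(Z)-G_0(\tilde Z)|\le2np\,\mathbb E|g|\le2\eta^{-2}n^{-1/2}\to0.$$

Now pass from $Z$ to $\tilde Z$ one coordinate at a time. Step $i$ changes $R$ only if $Z_i\in A$, and the change is the centered version of $T_x-T_{x'}$ at $(x,x')=(Z_i,\tilde Z_i)$. The other coordinates are independent of this pair. Their law has density at most $(1-p)^{-n}\le e^{2/\eta^2}$ with respect to the original one. By (9),
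$$\mathbb E|R(Z)-R(\tilde Z)|\le\eta^{-2}e^{2/\eta^2}L\to0.$$
Hence, for both $F=G_0$ and $F=G_0+R$,
$$\mathbb Ee^{it(F+G_1)}=\mathbb Ee^{itF}\,\mathbb Ee^{itG_1}+o(1).$$

Proposition 1 gives $\kappa(F)\lesssim(L+\eta)/\mathrm{sd}(F)$. Therefore $\mathbb Ee^{itF}=e^{-t^2\mathrm{Var}(F)/2}+o(1)$, which is also true along subsequences with $\mathrm{Var}(F)\to0$. Since $\mathrm{Var}(G_0+R)=\mathrm{Var}(G_0)+r^2$, we obtain (4).

Every subsequence has a further one along which $r^2\to\lambda$ and $G$ converges in distribution to some $V$. The variable $V$ is infinitely divisible, being the limit of a null array. By (4), $T$ converges to the independent sum $V+\sqrt\lambda N$. This sum is standard normal exactly when $V\sim N(0,1-\lambda)$. As $\mathrm{Var}(G)\to1-\lambda$, the Lindeberg–Feller theorem shows that this is equivalent to the stated condition along the subsequence. When $\lambda=1$, both hold trivially. ∎

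**Proof of Theorem 3.** The upper bound follows from Theorem 1. For the lower bound, fix $t$ with $f''(t)>0$, and choose $p,q\in(0,1/2)$ with $p/q=t$. Let $X_i\sim\mathrm{Ber}(p)$ and $Q=\mathrm{Ber}(q)$, and let $K$ be the binary symmetric channel with a small crossover probability $\eta>0$.

Then $T=nF(\bar X)$, where $\bar X$ is the sample mean and $F\in C^2[0,1]$. By Taylor's theorem, up to an additive function and an error that vanishes in $L^2$,
$$T=\frac{F''(p)}{2n}\sum_{i\ne j}(X_i-p)(X_j-p).$$
Put $b=p(1-p)F''(p)/2$. As $n\to\infty$, the remainder $R$ converges in distribution to $b(N^2-1)$, and $r\to\sqrt2\,b$. Therefore $c(f)\ge\sqrt2\,b\,\kappa(N^2)$.

Both output letters contribute nonnegatively to $F''$, so $\liminf_{\eta\to0}F''(p)\ge f''(t)/q$. This gives $c(f)\gtrsim tf''(t)$.

In the two-sample case, add an input letter $*$ with output law $\mathrm{Ber}(q)$. Taking $Y_i\equiv*$ gives the same bound. Taking instead $X_i\equiv*$, $Y_i\sim\mathrm{Ber}(p)$, and $q/p=t$ gives $\liminf_{\eta\to0}F''(p)\ge t^2f''(t)/p$. Hence also $c(f)\gtrsim t^2f''(t)$. ∎

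**Proof of Lemma 1.** Let $\Lambda(a)=a\log a$ and $k_i=k(X_i,\cdot)$. Then
$$T=U+\sum_i\iota(X_i)-n\log n,\qquad U=\int\Big[\Lambda\Big(\sum_ik_i\Big)-\sum_i\Lambda(k_i)\Big]d\rho.\tag{12}$$
The function $(a,b)\mapsto\Lambda(a+b)-\Lambda(a)-\Lambda(b)$ is nonnegative, concave, and homogeneous. By Jensen's inequality, adding one observation to $m<n$ others increases $U$ by an amount between $0$ and $\Lambda(m+1)-\Lambda(m)\le\log(en)$. So $U$ is bounded, and its oscillation in each argument is at most $\log(en)$. Both claims follow. ∎

**Proof of Lemma 2.** Let $h_1(x)=\mathbb Eh(x,X_2)$. The Hoeffding component of $T$ indexed by $(X_1,X_2)$ is
$$h(X_1,X_2)-h_1(X_1)-h_1(X_2)+\mathbb Eh.$$
Its second moment is at least $\mathbb Eh^2-2\mathbb Eh_1^2$, and $R$ contains $\binom n2$ orthogonal components of this form. As in (11),
$$h(X_1,X_2)\le4\ell\,\mathbb E\Big[\int\frac{k_1k_2\,d\rho}{\sqrt{(S+k_1)(S+k_2)}}\,\Big|\,X_1,X_2\Big].$$
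Exchangeability gives $\mathbb E[k_2/(S+k_2)]\le1/(n-1)$, and likewise for $k_1$. By the Cauchy–Schwarz inequality,
$$\mathbb Eh_1^2=\mathbb E[h_1(X_1)h(X_1,X_2)]\le\frac{4\ell}{n-1}(\mathbb Eh_1^2)^{1/2}.$$
Thus $r^2\ge\binom n2\big(\mathbb Eh^2-32\ell^2/(n-1)^2\big)$, which implies the first claim. For KL divergence, $\partial_1^2\phi(a,b)=1/a$, and (5) follows from Jensen's inequality. ∎

### D. Proofs for Section V

**Proof of Proposition 3.**

*Part (i).* Let $B$ be the ball of radius $\sigma$ around $x$. The inequality $\mu\ge\mu(B)\,\mu(\cdot|B)$ and convexity of KL divergence give $\iota(x)\le\frac12+\log(1/\mu(B))$. Covering the centered ball of radius $u$ by balls of radius $\sigma/2$ yields
$$\mathbb P\big(\iota(X_1)>t+\tfrac12\big)\le(1+4u/\sigma)^de^{-t}+u^{-a}\,\mathbb E\|X_1\|^a.$$
With $u=e^{t/(2d)}$, the right-hand side is $\lesssim(1+1/\sigma)^de^{-ct}$. By Lemma 1, $n\mathbb E[g^2\mathbf 1_{\{|g|>b\}}]\le1$ for $b=C\log(n+n/\sigma)$ with $C$ large. Now apply (3), noting that the claim is trivial for $s\le1$.

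*Part (ii).* Here $p_\mu(w)\asymp(1+\|w\|)^{-d-\alpha}$. For $\|x\|\le n^{1/(d+\alpha)}$ and $\|x-x'\|\le1$, restricting (5) to $\|w-x\|\le1$ gives $nh(x,x')\gtrsim(1+\|x\|)^{d+\alpha}$. Hence $n^2\mathbb Eh^2\gtrsim n^{d/(d+\alpha)}$. Combine Lemma 2 with Part (i).

*Part (iii).* Since $p_\mu$ is bounded uniformly in $\sigma$, (5) gives $nh(x,x')\gtrsim n\wedge\sigma^{-d}$ for $\|x-x'\|\le\sigma$. Partition a fixed cube of mass at least $1/2$ into $O(\sigma^{-d})$ sets of diameter at most $\sigma$. The Cauchy–Schwarz inequality then gives $\mathbb P(\|X_1-X_2\|\le\sigma)\gtrsim\sigma^d$. Thus
$$s^2\ge c\,(\sigma^{-d}\wedge n^2\sigma^d)-32.$$
The claim is trivial unless this minimum is large. In that case $\log(1/\sigma)\lesssim\log n$, and Part (i) applies. ∎

**Proof of Proposition 4.**

*Part (i).* Take $\mathcal X$ to be a ball containing both supports. For $x\in\mathcal X$,
$$\big|\log\big(\varphi_\sigma(w-x)/\varphi_\sigma(w)\big)\big|\lesssim1+\|w\|.$$
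For the three divergences, $f,f',f''$ grow at most polynomially at $0$ and $\infty$. So at every attainable pair of densities, $\omega$ and $\|\nabla\phi\|$ are at most $Ce^{C\|w\|}$, and $\|\nabla^2\phi\|\le Ce^{C\|w\|}/\varphi_\sigma(w)$. It follows that $L\lesssim1$ and $|g|\lesssim1$, and (3) gives $\kappa(T)\lesssim1/s$.

By Taylor's theorem, $T-nD$ is a centered i.i.d. sum of variance $nv^2$ plus an error $\Xi$ with
$$|\Xi|\lesssim n\int\frac{e^{C\|w\|}}{\varphi_\sigma(w)}\big[(p_{\hat\mu_n}-p_\mu)^2+(p_{\hat\nu_n}-p_\nu)^2\big](w)\,dw.$$
Each square has $L^2(\mathbb P)$ norm $\lesssim n^{-1}e^{C\|w\|}\varphi_\sigma(w)^2$. Minkowski's inequality gives $\mathbb E\Xi^2\lesssim1$. Hence $\mathbb ET=nD+O(1)$ and $s=v\sqrt n+O(1)$. Changing the centering and scaling accordingly costs $O(n^{-1/2})$.

*Part (ii).* We may assume that $\sigma$ is small. Then $n$ is large and $\sigma\ge1/n$. Let $S_1=np_{\hat\mu_n}$ and $S_2=np_{\hat\nu_n}$. Partition the cube into congruent cubic cells of side $\asymp\sigma/\sqrt{\log n}$. For large $C_1$, Chernoff's bound shows that, with probability at least $1-n^{-8}$, all cell counts in both samples are within a factor two of their means.

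Work on this event, and let $w$ be within distance $3\sigma\sqrt{\log n}$ of the cube. On each cell within distance $5\sigma\sqrt{\log n}$ of $w$, the kernel $\varphi_\sigma(w-\cdot)$ varies by a bounded factor. The other cells contribute at most $n^{1-25/2}\varphi_\sigma(0)$ to each sum, while the nearest cell contributes $\gtrsim n^{-9/2}\varphi_\sigma(0)$. Hence $S_1(w)/S_2(w)\in[1/B,B]$ for a constant $B$, which we may enlarge.

Choose a convex $\tilde f\in C^2$ equal to $f$ on $[1/B,B]$, with $\tilde f''$ compactly supported in $(0,\infty)$. Mark the associated quantities with a tilde. Both $\tilde\omega$ and $\nabla\tilde\phi$ are bounded, so (3) gives $\kappa(\tilde T)\lesssim1/\tilde s$.

For every sample and every $w$, we have $|\log(S_1/S_2)|\lesssim(1+\|w\|)/\sigma^2$. Therefore
$$|\phi(S_1,S_2)|+|\tilde\phi(S_1,S_2)|\lesssim(S_1+S_2)(1+\|w\|)/\sigma^2.$$
Thus $|T-\tilde T|\lesssim n^3$ always. On the event above, only points at distance more than $3\sigma\sqrt{\log n}$ from the cube contribute, and the Gaussian tail gives $|T-\tilde T|\lesssim1/n$. Hence $\mathbb E(T-\tilde T)^2\lesssim n^{-2}$.

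It remains to bound $\tilde s$ from below. Let $x,x'$ lie in the cube, with $\|x-x'\|\le\sigma$ and $\|w-x\|\le\sigma$. The sums $S(w),S'(w)$ of Lemma 2 have means $\asymp n$ and variances $\lesssim n\sigma^{-d}$. By Chebyshev's inequality, with probability at least $1/2$ both arguments of $\partial_1^2\tilde\phi$ are $\asymp n$. For large $B$ this gives $n\tilde h(x,x')\gtrsim\sigma^{-d}$, and so $\tilde s^2\gtrsim\sigma^{-d}$.

The standardized versions of $T$ and $\tilde T$ therefore differ by $O(1/n)$ in $L^2$. Chebyshev's inequality yields $\kappa(T)\le\kappa(\tilde T)+O(n^{-2/3})\lesssim\sigma^{d/2}$. ∎

### E. Proofs for Section VI

**Proof of Proposition 5.** Take $f(t)=t\log t$ and $q\equiv1$, with $\rho$ the counting or Lebesgue measure. Then $T=-n\hat H$, and the defining integral converges absolutely. The proof of Proposition 2 does not use $\int q\,d\rho=1$, so the interactions are bounded by an absolute constant.

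In (12), $\iota(x)$ is minus the entropy of $\delta_xK$, which does not depend on $x$. Hence $|g|\le\log(en)$, and Proposition 1 gives the claim. The bounds on the interactions and on $|g|$ are both subadditive, which covers linear combinations. ∎

**Proof of Proposition 6.** Let $k$ and $\mu$ now denote the product channel and the product input law. Lemma 1 gives $|g|\lesssim d$. By (3) and Lemma 2, it suffices to show that $n^2\mathbb Eh^2\gtrsim e^{cd}$.

Draw an output $W\sim\mu K^{\otimes d}$, and draw $X,\tilde X$ independently from the posterior given $W$. By (5), for every measurable set $E$ of input pairs,
$$n\int_Eh\,d\mu^{\otimes2}\ge\mathbb E\left[\frac{np_\mu(W)\,\mathbf 1_E(X,\tilde X)}{np_\mu(W)+k(X,W)+k(\tilde X,W)}\right].\tag{13}$$
By the law of large numbers, $d^{-1}\log(k(X,W)/p_\mu(W))\to I<\mathsf R$ in probability, and likewise for $\tilde X$. So the right-hand side equals $\mathbb P((X,\tilde X)\in E)-o(1)$.

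The coordinates of $(X,\tilde X)$ are i.i.d. with some law $\pi$. Since $I>0$, there is a set $A$ of input letters whose posterior probability is not almost surely constant. Jensen's inequality gives $\pi(A\times A)>P(A)^2$.

Let $E$ be the set of pairs for which the fraction of coordinates in $A\times A$ exceeds the midpoint of these two numbers. Then $\mathbb P((X,\tilde X)\in E)\to1$, while $\mu^{\otimes2}(E)\le e^{-cd}$ by Hoeffding's inequality. Applying the Cauchy–Schwarz inequality to (13) gives $n^2\mathbb Eh^2\ge e^{cd}/4$ for large $d$. ∎

## VIII. Concluding Remarks

For divergences of bounded curvature, the nonlinear part of the plug-in statistic is close to Gaussian whenever its variance is large, uniformly over populations and channels. The limit problem then reduces to one for i.i.d. sums. Theorem 3 shows that the distribution-free bound on this part holds for no larger class of smooth $f$.

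Three matters are not settled here. First, Theorem 1 is uninformative when $s$ stays bounded, so it gives no rate for the weighted $\chi^2$ limits of [1]. Second, total variation distance is excluded because its generator is not smooth. Third, apart from Proposition 4(i), the statistics are centered at their means, and two-sided inference for the population divergence also needs control of the bias. A variance estimator that is consistent in the generality of Theorem 2 would be a useful next step.
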